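# Local Information in Strong Electric Strings of a U(1) Lattice Gauge Theory: Revivals without String Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dynamics of local information inside a strong electric string of the lattice Schwinger model. The results are rigorous and hold at any nonzero coupling and any mass once the external charge $Q$ is large. They are uniform in the lattice size and involve no truncation of the electric field or of the bond dimension. Inside the string, the information lattice follows an explicit diagonal Hamiltonian. It oscillates with period $2\pi/(g^2a)$, independently of $Q$ and of the mass, and is modulated over times of order $Q^2$. Pair creation plays no part in this oscillation: in strings of length $o(Q^3)$, the local charge statistics are frozen for times $o(Q^4)$. A string of length $O(Q)$ created from the vacuum remains unscreened up to a time $\exp(cQ^{2/3}\ln Q)$. This is one case of a general lifetime bound, whose exponent we prove optimal over a range of energies. We also observe that the information plateau reported for weaker strings lies at the ceiling imposed by the bond dimension.

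## I. Introduction

The decay of an electric string is a basic real-time process in confining gauge theories and a standard target for quantum simulation. In the protocol of Casher, Kogut and Susskind [1], two external charges recede from each other and the vacuum between them responds by producing pairs. Recognizing this response in a many-body wave function requires diagnostics whose meaning is under control.

The information lattice resolves the correlations of a state by position and scale [2,3]. Its dynamics has been analyzed for free fermions [4] and random circuits [5]. Artiaco, Barata and Rico [6] applied it to the Schwinger model, using matrix product states of bond dimension $D\le30$. For weaker strings they found a static profile peaked near the scale $\ell\approx9$. For stronger strings, information stayed at short scales and varied cyclically, which they attributed to repeated string breaking. They left the limit $D\to\infty$ open.

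Here we solve the strong-string regime of their quench in the exact theory. The cyclic pattern exists, and we obtain its period and its slow modulation in closed form. It is produced by Coulomb phases acting on a frozen charge distribution, while the string remains intact. A cyclic information profile is therefore not sufficient evidence of string breaking. We also prove a stretched-exponential lower bound on the lifetime of the string. To our knowledge, the best previous rigorous bound for the untruncated model, which follows from Ref. [7], is linear in $Q$.

Section II recalls the information lattice and relates its scales to the bond dimension. Section III defines the model and the quench and reviews related work. Section IV states and proves the results, and Section V discusses their scope.

## II. The information lattice

Consider a chain of $N$ qubits. Let $\rho_n^\ell$ be the reduced state of the block of $\ell+1$ sites centered at $n$. Its information is $I_n^\ell=\ell+1-S(\rho_n^\ell)$, with entropies in bits and $I=0$ for an empty block. The local information is [2]

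$$
i(n,\ell)=I_n^\ell-I_{n-1/2}^{\ell-1}-I_{n+1/2}^{\ell-1}+I_n^{\ell-2}\ge0 . \tag{1}
$$

Its sum over all sub-blocks of a block is the information of that block. It is invariant under single-site unitaries. It is also continuous in the reduced state, since Fannes' inequality [8] implies

$$
|S(\rho)-S(\rho')|\le C_\ell\,\|\rho-\rho'\|_1^{1/2} \tag{2}
$$

for states of at most $\ell+1$ qubits.

Summing $i$ over the blocks that cross a cut gives the mutual information between the two sides (see, e.g., Ref. [5]). In a pure state this is twice the bipartite entropy $\mathcal S(n)$. A block of scale $\ell$ crosses $\ell$ cuts, so a matrix product state satisfies

$$
\sum_{n,\ell}\ell\, i(n,\ell)=2\sum_{n=1}^{N-1}\mathcal S(n)\le2(N-1)\log_2D . \tag{3}
$$

The total information is $N$, so the mean scale cannot exceed $2\log_2D$.

There is also a local version. If $i(n,\ell)=i(\ell)$ on the blocks of scale $\ell\le\ell_1$ that cross one cut, then $\sum_{\ell\le\ell_1}\ell\,i(\ell)\le2\log_2D$. For $D=30$ the ceiling is $9.81$. The plateaus at $\ell\approx9$–$10$ in Ref. [6] thus lie where truncation would stop the flow of information, and they cannot establish a stationary state of the exact dynamics. From now on no truncation is made.

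## III. The Schwinger model

We use the staggered Hamiltonian with open boundaries [6,9], even $N$ and zero total charge. The field on the link $n$ between sites $n$ and $n+1$ is the integer

$$
L_n=\tfrac12\sum_{j\le n}\big(\sigma_j^z+(-1)^j\big),\qquad L_0=L_N=0 .
$$

A *configuration* $x$ is a $\sigma^z$ basis state, labeled by its fields. The hopping operator $X_n^+=\sigma_n^+\sigma_{n+1}^-$ raises $L_n$ by one and leaves the other fields unchanged. Its adjoint is $X_n^-$. With $\kappa=g^2a>0$ and $w=1/(2a)$, the Hamiltonian is, up to a constant,

$$
H_0=U+wT,\qquad U=\sum_n\Big[\frac\kappa2L_n^2+2m(-1)^nL_n\Big],\qquad T=\sum_n(X_n^++X_n^-). \tag{4}
$$

Its ground state is the vacuum $\Omega$, with energy $E_0$.

External charges shift $L_n\to L_n-Q$ in the electric energy on an interval $\Lambda$ of links, which we call the string. Dropping a constant again,

$$
H_\Lambda=H_0-F\Phi,\qquad F=\kappa Q,\qquad \Phi=\sum_{n\in\Lambda}L_n . \tag{5}
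$$

Screening the charges requires $L_n\approx Q$ in the string. We judge string breaking by this field, as Ref. [10] does for static strings.

The interval $\Lambda(t)$ is piecewise constant and empty for $t<0$, and each link enters it at most once. This covers static charges and both protocols of Ref. [6], in which the charges recede indefinitely or are removed. We write $R$ for the number of entries and exits of links up to the latest time considered. For a static or growing string, $R$ is its length. The state is $\psi(t)$, and

$$
\mathcal E=\|(H_0-E_0)\psi(0)\|
$$

vanishes for a quench from the vacuum.

The term $F\Phi$ is a linear potential for the fermions. Such a tilt is known to produce an approximately conserved dipole moment [11], and rigorous confinement results exist for interacting Stark systems [12,13]. Lerose *et al.* [14] identified Stark localization and suppressed string breaking as causes of slow dynamics in confining models; see also Ref. [15]. Ciavarella, Bauer and Halimeh [16] argued, perturbatively and numerically, that large electric fields freeze in Kogut–Susskind theories. The physical mechanism used below comes from these works.

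The general prethermalization theorems [17,18] require bounded local terms, whereas $L_n^2$ is unbounded as $N\to\infty$. Unbounded terms were already expected to turn exponential lifetimes into stretched exponentials for bosons [19]. The obstruction is real in our problem, because a large field fluctuation can absorb the energy $F$ in few hops. We combine a normal form in the spirit of Ref. [17] with an Agmon estimate [20], in which Gauss's law makes such fluctuations costly. Static bounds on gauge-field fluctuations were obtained earlier in Refs. [21,22].

## IV. Out-of-equilibrium dynamics of strong strings

We work in lattice units. The constants $C,c>0$ and $Q_0$ depend only on $g$ and $m$, and $C_\ell$ depends also on $\ell$. None depends on $N$. Throughout, $Q\ge Q_0$.

### A. Local information inside the string

Let $B$ be the block of sites $n_0+1,\dots,n_0+\ell+1$. Define

$$
H_*=\frac\kappa2\sum_nL_n(L_n+1)-J\sum_n\sigma_n^z\sigma_{n+1}^z,\qquad J=\frac{w^2}{4\kappa Q^2}=\frac1{16g^2a^3Q^2}. \tag{6}
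$$

**Theorem 1.** *Suppose that for $t_1\le t\le t_2$ the string covers $B$ and at least twenty further links on each side. Put $\Delta t=t_2-t_1$ and*

$$
\delta=\frac1Q+\frac{R+\mathcal E}{Q^3}+\frac{t_2}{Q^4}.
$$

*(a) The joint distribution of $L_{n_0},\dots,L_{n_0+\ell+1}$, and hence that of the charges in $B$, changes between $t_1$ and $t_2$ by at most $C_\ell\delta$ in total variation.*

*(b) Let $i_B(t)$ be the local information (1) of $B$, and let $i_B^*$ be its value in the state $e^{-iH_*\Delta t}\psi(t_1)$. With $\bar L=\langle\min(|L_{n_0}|,Q)\rangle_{t_1}$,*

$$
|i_B(t_2)-i_B^*|\le C_\ell\Big[\delta+\frac{(1+\bar L)\,\Delta t}{Q^3}\Big]^{1/2}. \tag{7}
$$

*(c) The total information in $B$ changes by at most $16+S_L+C_\ell\sqrt\delta$ bits, where $S_L$ is the Shannon entropy of $L_{n_0}$ at time $t_1$.*

For charges that recede indefinitely at the speed of light, $R\approx2t$, so $\delta$ is small for all $t\ll Q^3$. For a static string switched on in the vacuum at $t_1=0$, Lemma 1 below gives $\bar L,S_L\le C$. In that case, as $\delta\to0$, a block loses a number of bits that is bounded independently of its size. This excludes a ballistic flow of information to large scales.

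The first term of $H_*$ has spectrum in $\kappa\mathbb Z$. The second commutes with it and changes the reduced state of $B$ by at most $C_\ell\Delta t/Q^2$. Since $\bar L\le Q$, we obtain the revivals

$$
|i_B(t_1+\Delta t)-i_B(t_1)|\le C_\ell\big(\delta+\Delta t/Q^2\big)^{1/2}\qquad\text{for }\Delta t\in\frac{2\pi}{g^2a}\,\mathbb N . \tag{8}
$$

The information does vary between revivals. Take the static quench from the vacuum at fixed $N$, with $B=\{n,n+1\}$. Under $H_*$ the populations are constant, so $i_B^*$ is a strictly increasing function of the modulus of the only coherence,

$$
|\langle X_n^+\rangle_t|=\Big|\sum_{y,u}c_{y,u}\,e^{it(\kappa y-4Ju)}\Big|,\qquad
c_{y,u}=\big\langle X_n^+\,\mathbf 1[L_n=y,\ \sigma^z_{n-1}-\sigma^z_{n+2}=2u]\big\rangle_\Omega . \tag{9}
$$

By the Perron–Frobenius theorem, $\Omega(x)$ is nonzero and has sign $(-1)^{\sum_nL_n}$. Hence $c_{y,u}<0$ whenever the hop is possible, which includes consecutive values of $y$ and all $u\in\{0,\pm1\}$. The initial value is recovered only when all phases agree. As $Q\to\infty$ the minimal period is therefore exactly $2\pi/\kappa$, and the revivals become incomplete at times of order $1/J\propto Q^2$.

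### B. Lifetime of the string

The string outlasts the time scales of Theorem 1 by far. For any $h$ with $Q^{1/3}\le h\le Q/320$, set

$$
\tau_h=h^{Q/(40h)},\qquad \epsilon_h(t)=\frac{R+\mathcal E}{h^3}+\frac t{\tau_h}. \tag{10}
$$

**Theorem 2.** *For all $t\ge0$ and $y>0$,*

$$
\mathrm{Prob}_t\Big[\sum_{n\in\Lambda(t)}L_n^2\ge y\Big]\le C\,\frac{R+\mathcal E}{y}+C\epsilon_h(t)^2 . \tag{11}
$$

*If the charges are at rest between $t_1$ and $t_2$, then for every real $\theta$,*

$$
\big|\langle e^{i\theta\Phi}\rangle_{t_2}-\langle e^{i\theta\Phi}\rangle_{t_1}\big|\le C|\theta|\,\frac{|\Lambda|}Q+C\epsilon_h(t_2). \tag{12}
$$

Consider a string of length $R\ll Q^3$ grown from the vacuum. Take $h=\alpha(R+Q)^{1/3}$, with a large constant $\alpha$ that sets the accuracy. By Eq. (11), the mean square of $L_n$ along the string stays of order one with high probability, whereas screening requires order $Q^2$. This holds for

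$$
t\ll\exp\Big[\frac{Q\ln Q}{120\,\alpha\,(R+Q)^{1/3}}\Big], \tag{13}
$$

which is $\exp(cQ^{2/3}\ln Q)$ for $R=O(Q)$.

The exponent has a simple interpretation. By Gauss's law, a field of height $h$ extends over about $h$ links and costs an energy of order $h^3$. Each hop in that region exchanges an energy of order $\kappa h$, so about $Q/h$ hops are needed to absorb $F$. The next result shows that such processes do occur.

**Theorem 3.** *Let $N=2p$ be large, and let $q$ be an integer with $2\le q\le cp$. There are a charge $Q$ with $cpq\le Q\le Cpq$, a static one-link string, and an initial configuration with $\mathcal E\le Cp^3$ with the following property. At some time $t\le p^{7q}$, $\Phi$ has increased by one with a probability that tends to one as $p\to\infty$.*

To compare, take $\theta=\pi$ and $h=\alpha p$ in Eq. (12), with $\alpha$ large and $q\ge C\alpha$. The parity of $\Phi$ is then conserved for a time $p^{cq/\alpha}$, and it has flipped by the time $p^{7q}$. In the range $\sqrt Q\lesssim h\lesssim Q$, the quantity $\ln\tau_h$ in Eq. (12) is therefore optimal up to a constant factor. In particular, the conservation time $e^{cQ}$ familiar from bounded systems fails for these states.

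### C. The energy cost of large fields

**Lemma 1.** *In the vacuum, $\mathrm{Prob}(|L_n|\ge y)\le C2^{-y}$. For every set $W$ of links,*

$$
H_0-E_0\ge\frac\kappa4\sum_{n\in W}L_n^2-C|W| . \tag{14}
$$

*Proof.* Let $\phi$ be a ground state of $H'=H_0-\frac\kappa4\sum_WL_n^2$, with energy $E'$, and put $b=X_n^-\mathbf 1[L_n\ge y]$. For large $y$, the operator $b$ lowers the diagonal part of $H'$ by at least $\kappa y/4$. The commutator $[T,b]$ has norm at most $6$ and annihilates states with $L_n<y-1$. The inequality $\langle b\phi,[H',b]\phi\rangle\ge0$ therefore gives

$$
\|b\phi\|^2\le(24w/\kappa y)^2\,\mathsf p(y-1),\qquad \mathsf p(y)=\max_n\mathrm{Prob}_\phi(L_n\ge y).
$$

The left side is the probability that $L_n\ge y$ and that the path $\zeta_n=\sum_{j\le n}\sigma_j^z$ has a peak at $n$.

Now $L_n=\lfloor\zeta_n/2\rfloor$. Walking uphill from a link with $L_n\ge y\ge1$ leads, after some $d\ge0$ steps, to a peak with field at least $y+\lfloor d/2\rfloor$. Hence

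$$
\mathsf p(y)\le4(24w/\kappa y)^2\sum_{j\ge0}\mathsf p(y+j-1).
$$

The number $\mathsf p_*=\max_{y\ge0}2^y\mathsf p(y)$ is finite because $N$ is finite. The last inequality gives $2^y\mathsf p(y)\le\mathsf p_*/2$ for $y\ge C$, so $\mathsf p_*\le C$. Negative fields are treated in the same way, using valleys.

Taking $W=\emptyset$ proves the first claim. For general $W$ we have $\langle L_n^2\rangle_\phi\le C$, so $E_0\le\langle H_0\rangle_\phi\le E'+C|W|$. Together with $H'\ge E'$ this gives Eq. (14). ∎

### D. Removing the hopping inside the string

Fix $h$ as above, and let

$$
k=\lfloor Q/16h\rfloor,\qquad 20\le k\le h^2/16,\qquad \eta=96wk/F\le C/h .
$$

We organize operators into terms. A *term of order $j$* is an operator $M|x\rangle=f(x)|x+s\rangle$ together with an interval $\mathcal I$ of at most $j$ links. The shift $s$ is supported in $\mathcal I$ and satisfies $\sum_n|s_n|\le j$. The function $f$ depends only on the fields on $\mathcal I$ and its two neighboring links, and it vanishes when $x+s$ is not a configuration. For example, $X_n^\pm$ has order one. For a diagonal operator such as $U$, we write $\Delta U=U(x+s)-U(x)$.

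The difference of two configurations obeys $|s_n-s_{n-1}|\le1$ and vanishes at both ends of the chain. Thus $s_n^2\le j$, and

$$
|s_n|\le h/4\quad\text{for nonzero terms of order at most }k. \tag{15}
$$

Two terms commute unless their intervals overlap or are adjacent. In that case their commutator is a term on the union of the intervals, and the orders add.

For a sum $O_j$ of terms of order $j$, define $|O_j|=\max_n\sum_{M:\min\mathcal I=n}\|M\|$. The terms whose intervals meet a set $W$ have total norm at most $j|W||O_j|$. Counting relative positions gives

$$
|[O_i,O'_j]|\le2(i+j+1)|O_i||O'_j|\le3(i+j)|O_i||O'_j| . \tag{16}
$$

For sums of several orders we use $|O|_\beta=\sum_je^{\beta j}|O_j|$.

**Lemma 2.** *For each $\Lambda$ there is a unitary $Y$ such that*

$$
YH_\Lambda Y^\dagger=G-F\Phi+Z'+V,\qquad G=G^\dagger,\qquad [G,\Phi]=0, \tag{17}
$$

*with the following properties.*

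*(i) $\|V\|\le Ck^3\eta^k|\Lambda|$, $\ \|Z'\|+\|G-H_0\|\le C|\Lambda|$, and $\|Y^\dagger\Phi Y-\Phi\|\le C|\Lambda|/Q$.*

*(ii) $Z'=Z'P_h$, where $P_h$ projects on the configurations with $|L_n|>h$ for some link within distance $k$ of $\Lambda$.*

*(iii) The operators $\tilde G_\Lambda=Y^\dagger GY$ satisfy $\tilde G_\emptyset=H_0$ and $\|\tilde G_\Lambda-\tilde G_{\Lambda'}\|\le C|\Lambda\triangle\Lambda'|$.*

*Proof.* Put $K=U-F\Phi$. Define a regularized inverse by $r(z)=1/z$ for $|z|\ge F/2$ and $r(z)=4z/F^2$ otherwise. It is odd and satisfies $|r|\le2/F$ and $0\le zr(z)\le1$.

Start from $T_1=\Gamma_1=T$. Given $\Gamma_j$, obtain $A_j$ by discarding the terms with $\Delta\Phi=0$ and multiplying the others by $r(\Delta K)$. For $j\le k$ set

$$
jZ_j=\Gamma_j+[A_j,K], \tag{18}
$$

and for $2\le j\le k$ set

$$
(j-1)T_j=\sum_{i<j}[A_i,T_{j-i}],\qquad \Gamma_j=T_j+\sum_{i<j}[A_i,Z_{j-i}] . \tag{19}
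$$

Thus $jZ_j$ consists of the terms of $\Gamma_j$ with $\Delta\Phi=0$, together with the other terms multiplied by $1-\Delta K\,r(\Delta K)$.

By induction, $A_j$ is anti-Hermitian and $T_j,\Gamma_j,Z_j$ are Hermitian. The intervals of all terms of $A_j$ meet $\Lambda$, as do those of all terms of order at least two. A term with interval $\mathcal I$ depends on $\Lambda$ only through $\Lambda\cap\mathcal I$.

Let $v_j=\max(|T_j|,|\Gamma_j|)$. Then $v_1\le2$, $|A_j|\le2v_j/F$ and $|Z_j|\le v_j$. Equation (16) gives $v_j\le(12k/F)\sum_{i<j}v_iv_{j-i}$. Bounding the Catalan numbers by powers of four, we find

$$
w^jv_j\le2w\,\eta^{j-1}. \tag{20}
$$

Define $Y(\lambda)$ by $Y(0)=1$ and $\partial_\lambda Y=A(\lambda)Y$, where $A(\lambda)=\sum_{j\le k}\lambda^{j-1}A_j$, and take $Y=Y(w)$. The operators $\hat T=Y(\lambda)TY(\lambda)^\dagger$ and $\hat H=Y(\lambda)(K+\lambda T)Y(\lambda)^\dagger$ obey

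$$
\partial_\lambda\hat T=[A,\hat T],\qquad \partial_\lambda\hat H=[A,\hat H]+\hat T .
$$

By Eqs. (18) and (19), the polynomials $\sum_j\lambda^{j-1}T_j$ and $K+\sum_j\lambda^jZ_j$ satisfy the same equations, apart from the commutators $[A_i,T_j]$ and $[A_i,Z_j]$ with $i,j\le k<i+j$. The homogeneous flow preserves operator norms. Integrating these defects shows that $V=\hat H(w)-K-\sum_jw^jZ_j$ obeys

$$
\|V\|\le\frac{Ck^2|\Lambda|}F\sum_{i,j\le k<i+j}w^{i+j}v_iv_j\le Ck^3\eta^k|\Lambda| .
$$

Split $\sum_jw^jZ_j=Z^0+Z'$, where $Z^0=\sum_jw^jZ_j^0$ collects the terms with $\Delta\Phi=0$, and put $G=U+Z^0$. The first-order part of $Z^0$ is the hopping outside $\Lambda$. The remaining bounds in (i) follow from Eq. (20) and from $Y^\dagger\Phi Y-\Phi=\int_0^wY(\lambda)^\dagger[\Phi,A]Y(\lambda)\,d\lambda$.

For (ii), suppose that $|L_n|\le h$ on the interval of a term. Equation (15) gives $|\Delta U|\le2\kappa hk\le F/8$. If $\Delta\Phi\ne0$, then $|\Delta K|\ge F/2$, and the factor $1-\Delta K\,r(\Delta K)$ vanishes.

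For (iii), Eq. (16) implies $|[O,O']|_{\beta-\beta'}\le3|O|_\beta|O'|_\beta/(e\beta')$, and Eq. (20) gives $|A(\lambda)|_2\le C/Q$. Use $\beta'=1/n$ in each of the $n$ commutators of the $n$th term of the Dyson series for $Y(\lambda)^\dagger OY(\lambda)$. Since $n!\ge(n/e)^n$, that term is bounded by $(C/Q)^n|O|_2$. Therefore

$$
|Y(\lambda)^\dagger OY(\lambda)-O|_1\le(C/Q)\,|O|_2,\qquad 0\le\lambda\le w . \tag{21}
$$

Now write

$$
\tilde G_\Lambda-U=Y^\dagger Z^0Y+\int_0^wY(\lambda)^\dagger[U,A(\lambda)]Y(\lambda)\,d\lambda .
$$

The terms of $[U,A_j]$ are terms of $\Gamma_j$ multiplied by $(\Delta K+F\Delta\Phi)\,r(\Delta K)$, which has modulus at most $1+2j$. Hence $|\tilde G_\Lambda-U|_1\le C$. Changing $\Lambda$ affects only the terms whose intervals contain a changed link, which proves the bound in (iii). For $\Lambda=\emptyset$ we have $A=0$ and $G=H_0$. ∎

### E. Suppression of resonances

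The resonant part $Z'$ is not small in norm. We show that it is small at low energy. Let $E=\kappa h^3/400$, and let $\Pi$ be the spectral projector of $G$ on energies at most $E_0+E$.

**Lemma 3.** *If $|\Lambda|\le ch^3$, then $\|(Z'+V)\Pi\|\le1/\tau_h$.*

*Proof.* Let $W_1$ and $W$ be the sets of links within distances $k+h$ and $k+2h$ of $\Lambda$, respectively. Define

$$
\Theta=\sum_{n\in W_1}(|L_n|-h/2)_+,\qquad P=\mathbf 1[\Theta>0],\qquad e^\nu=\sqrt h .
$$

Neighboring fields differ by at most one. Therefore $\sum_WL_n^2\ge h^3/13$ on the range of $P$, and $\Theta\ge h^2/5$ on the range of $P_h$.

In $e^{\nu\Theta}Ge^{-\nu\Theta}-G$, a term of order $j$ is multiplied by $e^{\nu\Delta\Theta}-1$, which has modulus at most $e^{\nu j}$. If this factor is nonzero, Eq. (15) shows that some $n\in\mathcal I\cap W_1$ has $|L_n|\ge h/4$ both before and after the shift. The Cauchy–Schwarz inequality and Eq. (20) then give, in any state,

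$$
\big|\langle e^{\nu\Theta}Ge^{-\nu\Theta}-G\rangle\big|
\le\frac{32w}{h^2}\sum_jje^{\nu j}\eta^{j-1}\Big\langle\sum_WL_n^2\Big\rangle
\le\frac\kappa8\Big\langle\sum_WL_n^2\Big\rangle .
$$

Put $G_\nu=Pe^{\nu\Theta}(G-E_0)e^{-\nu\Theta}P$. By Lemmas 1 and 2(i), on the range of $P$,

$$
\operatorname{Re}G_\nu\ge\kappa h^3/104-C|W|\ge2E .
$$

The operator $\Psi=e^{\nu\Theta}P\Pi$ satisfies

$$
G_\nu\Psi-\Psi(G-E_0)=-e^{\nu\Theta}PG(1-P)\Pi .
$$

Only terms meeting $W_1$ contribute to the right side, so its norm is at most $C\sqrt h\,|W|$. Take the matrix element of this identity between the leading left and right singular vectors of $\Psi$. They lie in the ranges of $P$ and $\Pi$, so the real part of the left side is at least $(2E-E)\|\Psi\|$. Thus $\|\Psi\|\le C\sqrt h$, and

$$
\|P_h\Pi\|\le C\sqrt h\;h^{-h^2/10}\le h^{-k}.
$$

Lemma 2 now gives $\|(Z'+V)\Pi\|\le Ch^9(C/h)^k$. Since $k\ge20$ and $h$ is large, this is at most $h^{-k/2}\le1/\tau_h$. ∎

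*Proof of Theorem 2.* We may assume $R\le ch^3$, since the bounds are trivial otherwise. Let $\tilde\psi(t)$ evolve from $\psi(0)$ under $\tilde H=Y^\dagger(G-F\Phi)Y$, constructed for the current interval $\Lambda(t)$. This Hamiltonian commutes with $\tilde G_{\Lambda(t)}$. By Lemma 2(iii),

$$
\|(\tilde G_{\Lambda(t)}-E_0)\tilde\psi(t)\|\le\mathcal E+CR . \tag{22}
$$

Choose a smooth function $0\le\chi\le1$, supported in $[-1,1]$, with $\chi(0)=1$. Put $\chi_t=\chi\big((\tilde G_{\Lambda(t)}-E_0)/E\big)$. Since $|1-\chi(z)|\le C|z|$, Eq. (22) gives $\|(1-\chi_t)\tilde\psi\|\le C(R+\mathcal E)/E$ at all times, including just before the quench.

While $\Lambda$ is constant, $\chi_t\tilde\psi$ solves the exact Schrödinger equation up to an error $\|(H_\Lambda-\tilde H)\chi_t\|\le1/\tau_h$, by Lemma 3. When $\Lambda$ changes, $\chi_t$ jumps by at most $C/E$ per changed link. This follows from Lemma 2(iii) and the Fourier representation of $\chi$. Adding these errors yields

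$$
\|\psi(t)-\tilde\psi(t)\|\le C\epsilon_h(t). \tag{23}
$$

Equations (14) and (22), together with $\|\tilde G_\Lambda-H_0\|\le CR$, give $\langle\sum_\Lambda L_n^2\rangle\le C(R+\mathcal E)$ in the state $\tilde\psi$. Markov's inequality and Eq. (23) prove Eq. (11). While the charges are at rest, $\tilde H$ conserves $Y^\dagger\Phi Y$, which is within $C|\Lambda|/Q$ of $\Phi$. With Eq. (23) this proves Eq. (12). ∎

### F. The effective dynamics in the bulk

We now prove Theorem 1, where we may again assume $R\le cQ^3$. Take $h=Q/320$. Then $k=20$, $\eta\le C/Q$, $\tau_h=h^8$ and $\epsilon_h(t_2)\le C\delta$.

We first compute the low orders of $Z^0$ for intervals contained in the string. For this purpose $\Lambda$ may be taken to contain all links. Odd orders are absent, because $\Delta\Phi$ has the parity of the order.

At second order, hops on nonadjacent links commute, and $X_n^+X_{n\pm1}^-=X_{n\pm1}^-X_n^+=0$. Hence $Z_2^0$ is diagonal. Let $\varphi(z)=r(z)[2-zr(z)]$ and $\mu_n=\kappa L_n+2m(-1)^n$. Equations (18) and (19) give

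$$
Z_2^0=\sum_n\Big[P_n^{\downarrow\uparrow}\,\varphi\big(F-\mu_n-\tfrac\kappa2\big)-P_n^{\uparrow\downarrow}\,\varphi\big(F-\mu_n+\tfrac\kappa2\big)\Big], \tag{24}
$$

where the projectors act on the sites $n$ and $n+1$.

At fourth order, the terms have norm $O(Q^{-3})$. Away from the ends of the chain, however, the off-diagonal elements cancel to leading order:

$$
|\langle x+s|Z_4^0|x\rangle|\le CQ^{-4}\qquad(s\ne0). \tag{25}
$$

To see this, let $y$ be the field of $x$ on a link in the support of $s$. The matrix element is a sum of a bounded number of products. Each contains three factors $r(\Delta K)$ and possibly factors $1-\Delta K\,r(\Delta K)$. In every factor, $\Delta K=(\kappa y-F)\Delta\Phi+O(1)$. The two kinds of factors have Lipschitz constants $4/F^2$ and $4/F$, so dropping the $O(1)$ corrections changes the sum by $O(Q^{-4})$.

After this replacement the multipliers depend only on $\Delta\Phi$. Then $T_2$ and $\Gamma_2$ are multiples of

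$$
\Big[\sum_nX_n^+,\sum_nX_n^-\Big]=\tfrac12(\sigma_1^z-\sigma_N^z).
$$

Consequently, the third and fourth orders of the modified recursion act only within four sites of the ends. The modified matrix element vanishes, which proves Eq. (25).

Let $K'$ be the diagonal part of $K+w^2Z_2^0+w^4Z_4^0$, computed with all links in the string. Let $O$, with $\|O\|\le1$, be either a charge-conserving operator on $B$ or a function of the fields in part (a). Put

$$
O(t)=e^{iK'(t_2-t)}Oe^{-iK'(t_2-t)} .
$$

This evolution multiplies each term of $O$ by a phase that depends only on fields within five links of those of $B$. Thus $|O(t)|_2\le C_\ell$ for all $t$.

Consider $\langle\tilde\psi,Y^\dagger O(t)Y\tilde\psi\rangle$. While $\Lambda$ is constant, its time derivative is bounded by $\|[G-F\Phi-K',O(t)]\|$. Only the off-diagonal fourth-order terms near $B$ and the terms of order at least five contribute. By Eqs. (20) and (25), this norm is at most $C_\ell Q^{-4}$.

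By Eq. (21), $|Y^\dagger O(t)Y-O(t)|_1\le C_\ell/Q$, and all terms of this difference have intervals that meet the block. A change of $\Lambda$ at distance $d$ from the block affects only terms of order at least $d$. The resulting jump is at most $C_\ell e^{-d/2}/Q$. Each link changes at most twice, so the jumps add up to at most $C_\ell/Q$. Using Eq. (23) at both times, we obtain

$$
\big|\langle O\rangle_{t_2}-\langle e^{iK'\Delta t}Oe^{-iK'\Delta t}\rangle_{t_1}\big|\le C_\ell\delta . \tag{26}
$$

Part (a) follows because functions of the fields commute with $K'$. Reduced states of neutral states commute with the charge of the block, so Eq. (26) also bounds their trace distance.

For part (b), consider a shift inside $B$. Put $y=L_{n_0}$, which the shift does not change, and $F_y=F-\kappa y$. Replacing every argument of $\varphi$ in Eq. (24) by $F_y$ gives a telescoping sum, because $P_n^{\downarrow\uparrow}-P_n^{\uparrow\downarrow}=(\sigma_{n+1}^z-\sigma_n^z)/2$. The shift leaves this sum unchanged. Since $\varphi$ has Lipschitz constant at most $C/F^2$, we have $|\Delta Z_2^0|\le C_\ell Q^{-2}$ for every $y$.

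If $|y|\le Q/4$, then $\varphi(z)=1/z$ at all relevant arguments. (We may assume $Q\ge C_\ell$, since otherwise the claim is trivial.) Expanding once more and summing by parts gives

$$
\Delta Z_2^0=-\frac1{F_y^2}\,\Delta\Big[\frac\kappa4\sum_n\sigma_n^z\sigma_{n+1}^z+\Big(2m+\frac\kappa4\Big)\sum_n(-1)^n\sigma_n^z\Big]+O(C_\ell Q^{-3}).
$$

Replacing $F_y$ by $F$ costs at most $C_\ell|y|Q^{-3}$. Each $L_n$ is linear in the spins. Hence there is a sum $H_1$ of single-site $\sigma^z$ terms such that, for all $y$,

$$
|\Delta(K'-H_*-H_1)|\le C_\ell\,\big[1+\min(|y|,Q)\big]\,Q^{-3}.
$$

Replacing $K'$ by $H_*+H_1$ in Eq. (26) therefore costs at most $C_\ell(1+\bar L)\Delta t/Q^3$. The single-site rotations generated by $H_1$ do not affect local information, and Eq. (2) proves Eq. (7).

For part (c), condition on $L_{n_0}=y$. This observable acts outside $B$ and commutes with $K'$. Each term of $K'$ depends on at most six consecutive fields. At fixed $y$ and zero total charge, it acts either on $B$ alone, or on the complement of $B$ and the four sites at each edge of $B$. The first kind leaves the entropy of $B$ unchanged. The second kind involves at most eight qubits of $B$, so it changes the entropy by at most $16$ bits. Finally, the entropy of the mixture over $y$ exceeds the average conditional entropy by an amount between $0$ and $S_L$. Equations (2) and (26) complete the proof. ∎

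### G. A resonance that limits the lifetime

We finally prove Theorem 3. Let $x_0$ be the configuration with $p$ up spins followed by $p$ down spins. Every configuration corresponds to a Young diagram whose $i$th row counts the steps taken by the $i$th up spin from the right. Adding the box $(i,j)$ lowers the field on link $p-i+j$ by one, and it lowers $U$ by

$$
\varepsilon_{ij}=\tfrac\kappa2(p-i-j)+O(1).
$$

Let $x_j$ be the diagram with one row of $j$ boxes. Choose $\Lambda=\{p+q-1\}$ and $|F-F_0|\le1$, where $F_0=\sum_{j\le q}\varepsilon_{1j}$. Measure $K=U-F\Phi$ from its value at $x_0$. Then $K(x_q)=F-F_0$ and $\Phi(x_0)=\Phi(x_q)+1$.

For the moment, restrict $H_\Lambda$ to diagrams with at most $20q$ boxes. For small $c$, all their boxes have $\kappa p/4\le\varepsilon_{ij}\le\kappa p$. We claim that

$$
K(x)\le-\kappa p/5\qquad\text{for }x\ne x_0,x_q . \tag{27}
$$

Let $d$ be the number of boxes of $x$ on the link of the string. If $d=0$ or $d=1$, then $x$ strictly contains $x_0$ or $x_q$, respectively, and the claim follows. If $d\ge2$, then $x$ contains a $d\times(q+d-1)$ rectangle. The first $q$ boxes of row $i$ lower $U$ by at least $F_0-Cq(i-1)$, and the rectangle has $d(d-1)$ further boxes. Thus $K(x)\le d+d(d-1)(Cq-\kappa p/4)$, which proves Eq. (27).

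Each diagram has at most $C\sqrt q$ neighbors, so the restricted hopping has norm at most $C\sqrt p$. The two largest eigenvalues $e_1>e_2$ are therefore $O(\sqrt p)$. Let $\phi_1>0$ and $\phi_2$ be their real normalized eigenvectors, and put $\gamma=C/\sqrt p$. By Eq. (27) and the eigenvalue equation, their components outside $\{x_0,x_q\}$ have norm at most $\gamma$. By iteration, their components on diagrams with at least $q+n$ boxes have norm at most $\gamma^n$.

Since $e_1\ge\max(0,F-F_0)$, the eigenvalue equation gives $\phi_1(x_0)=O(\gamma)$ at $F=F_0+1$, and $\phi_1(x_q)=O(\gamma)$ at $F=F_0-1$. By continuity we can choose $F$ such that $\phi_1(x_0)=\phi_1(x_q)$. Orthogonality then gives

$$
\phi_{1,2}=\big(|x_q\rangle\pm|x_0\rangle\big)/\sqrt2+o(1).
$$

Positivity gives $[e_1-K(x_j)]\,\phi_1(x_j)\ge w\,\phi_1(x_{j-1})$. Since $e_1-K(x_j)\le Cp^2$, it follows that $\phi_1(x_j)\ge p^{-3j}/2$ for $j\le q$. With $f=\phi_2/\phi_1$, the splitting is a sum over pairs of neighboring diagrams:

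$$
e_1-e_2=w\sum_{\{x,x'\}}\phi_1(x)\phi_1(x')\,[f(x)-f(x')]^2
\ge\frac{w\,p^{-6q}}{4q}\,[f(x_q)-f(x_0)]^2\ge\pi p^{-7q}.
$$

Here we kept only the path $x_0,x_1,\dots,x_q$. At $t=\pi/(e_1-e_2)\le p^{7q}$, the restricted evolution takes $x_q$ to $x_0$, up to a phase and an error $o(1)$.

Removing the restriction changes the evolution of $\phi_1$ and $\phi_2$ by at most $Ct\sqrt p\,\gamma^{19q}=o(1)$. The initial configuration $x_q$ has $\mathcal E\le2\|H_0\|\le Cp^3$, and $Q=F/\kappa$ is of order $pq$. This proves the theorem. ∎

## V. Conclusion and discussion

We have obtained the information dynamics of a strong string in the interacting lattice Schwinger model, with error bounds independent of the lattice size. Local information stays at short scales and oscillates, as the simulations of Ref. [6] suggested. Away from the charges, however, there is asymptotically no pair creation. The oscillation is a dephasing and rephasing of field fluctuations that are already present. Its period $2\pi/(g^2a)$ depends on neither the charge nor the mass, which offers a direct test in simulations and experiments.

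The theorems are asymptotic in $Q$. We have not estimated $Q_0$, and we do not claim that it is as small as the charges simulated in Ref. [6]. It is nevertheless suggestive that the crossover reported there, near $Q=2.4$ at $ga=1$, is close to the value $g^2a^2Q=2$ at which $F$ equals the fermion bandwidth. The freezing is a lattice effect. A simulation of continuum string breaking requires the opposite regime, $g^2a^2Q\ll1$.

Several questions remain open. Theorem 3 concerns specially chosen initial states and charges, and we have not proved that the exponent $2/3$ is optimal for the vacuum quench. Strings of length $R\gtrsim Q^3$ are not covered, because their energy no longer excludes a resonant field fluctuation. For weak strings, Eq. (3) shows that the reported plateau needs larger bond dimensions to be tested, but it does not determine the exact late-time state. Meson scattering, the other process studied in Ref. [6], has not been treated here.
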